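\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\title{On the Power of Universally Truthful Mechanisms\\ for Single-Minded Bidders with Small Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study combinatorial auctions in which every bidder wants one bundle of at most $k$ items. The greedy mechanism of Lehmann, O'Callaghan and Shoham is truthful and has approximation ratio $k$. Algorithms that ignore incentives have beaten this ratio by a constant factor for over two decades, and their optimal ratio was recently shown to be $(\frac14+o(1))k$. To our knowledge, no polynomial-time universally truthful mechanism was known to achieve $ck$ for any constant $c<1$. We give two such mechanisms:
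\begin{itemize}
\item For known single-minded bidders we obtain the ratio $(\frac14+\varepsilon)k+O_\varepsilon(1)$. The constant $\frac14$ is optimal unless $NP\subseteq BPP$, so universal truthfulness costs nothing asymptotically. The guarantee extends to private bundles of size exactly $k$.
\item For unknown single-minded bidders, whose private bundles may have any size up to $k$, we obtain the ratio $(\frac12+\varepsilon)k+O(1/\varepsilon^2)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Auctions with single-minded bidders were among the first settings in which approximation and incentives were reconciled. Lehmann, O'Callaghan and Shoham \cite{LOS} showed that an allocation rule can be made truthful if it is monotone, that is, if a winner who offers more or asks for less remains a winner. Greedy rules have this property. For arbitrary bundles of $m$ items, one of them achieves the ratio $\sqrt m$, which is essentially the best that an efficient algorithm can do.

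When bundles are small, greedy rules stop being the best algorithms. The better algorithms use local search or round linear programs, and neither technique is naturally monotone. A bidder who enters the solution late through an exchange might, with a higher bid, enter early and be exchanged out. Likewise, a higher bid can move the optimum of a linear program to a very different point, whose rounding omits the bidder. This paper asks whether the gains of these techniques are available to truthful mechanisms.

\subsubsection*{Small Bundles}

When every bundle has at most $k$ items, welfare maximization is the weighted $k$-set packing problem. Accepting bids greedily in decreasing order of value gives the ratio $k$. Chandra and Halld\'orsson \cite{CH} improved it to $\frac23(k+1)$, and Berman \cite{Ber} to $\frac12(k+1)+\varepsilon$. The leading constant then dropped to $0.4986$ \cite{Neu}, $0.4621$ \cite{ST} and $0.4226$ \cite{TZ}. Very recently, Hajiaghayi and Mittal \cite{HM} and Hu, Ma, Wu, Zhang and Chen \cite{HMWZC} reached $\frac14$ and proved matching hardness results.

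Mechanisms have not kept up. As far as we know, the greedy mechanism is still the best polynomial-time truthful mechanism up to lower-order terms. This is so even among \emph{universally truthful} mechanisms, which may flip coins but must be truthful for every outcome of the coins. Deferred-acceptance auctions achieve $O(k)$ \cite{DGR}. Hassidim, Mansour and Vardi \cite{HMV}, working in a model of local computation, asked whether the techniques of \cite{CH} can lead to a mechanism with a better ratio. Linear programs can be turned into mechanisms by the method of Lavi and Swamy \cite{LS} (see \cite{PP} for small bundles). However, whichever relaxation is used, this method guarantees truthfulness only in expectation. It relies on bidders who are risk neutral and do not know the coins.

\subsection*{Our Results}

\subsubsection*{Mechanisms Match Algorithms for Known Bundles}

Our main result determines the asymptotically optimal ratio of universally truthful mechanisms when the bundles are public.

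\vspace{0.1in}\noindent\textbf{Theorem: }For every $\varepsilon>0$ there is a polynomial-time universally truthful mechanism for known single-minded bidders with approximation ratio $(\frac14+\varepsilon)k+O_\varepsilon(1)$.

\vspace{0.1in}\noindent
The degree of the polynomial does not depend on $k$. The constant $\frac14$ cannot be improved even without incentives: for every $\varepsilon>0$ and all large $k$, approximating unweighted $k$-dimensional matching within $k/(4+\varepsilon)$ is NP-hard under randomized reductions \cite[Theorem 1.3]{HM}.

To explain the mechanism, suppose first that all values are within a constant factor of each other. Every bidder draws a random \emph{cap}, which is usually infinite. We truncate each bid at its cap and let only bidders who reach their caps win. A winner who raises his bid then changes nothing, so any algorithm can be used to choose the winners.

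The difficulty is that only a small fraction of the bidders may win. There is reason to hope that this is harmless. A random sample of an optimal solution has less value, but a fixed bundle also conflicts with proportionally fewer of its members, and the two effects cancel. Unfortunately, an algorithm that sees the sample may pick precisely those bundles that have $k$ conflicts inside it. We avoid this bias by solving a linear program on the truncated bids of \emph{all} bidders, without telling it who reached his cap. A truncated bid does not rule out that the cap was reached. In fact, conditioned on the whole input of the program, the bidders reach their caps independently and with probability bounded away from zero. This lets us move the fractional solution onto the bidders who may win, at almost no loss.

The linear program is essentially that of \cite{HMWZC}, and we round it with the quadratic potential of \cite{HM}. The algorithmic constant $\frac14$ is due to these papers. Since we need a rounding guarantee from a prescribed starting vector, we give a short self-contained proof of one.

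To handle arbitrary values we cut the value axis into randomly shifted windows. Similar windows are used in \cite{HM,HMWZC}, but in a mechanism a winner can raise his bid into another window. Changes of scale are a familiar threat to monotonicity \cite{BKV}. Babaioff, Dobzinski and Ron \cite{BDR} counter them in multi-unit auctions by rewarding the bidder who causes the change. We also protect this bidder, by combinatorial means: each window sets aside a maximal packing, which absorbs any winner who arrives from below.

\subsubsection*{Beating the Greedy Mechanism for Unknown Bundles}

A cap hides an increase in value, but it does not hide the removal of an item from a bundle. For the full model of \cite{LOS} we therefore use a different mechanism.

\vspace{0.1in}\noindent\textbf{Theorem: }For every $\varepsilon>0$ there is a polynomial-time universally truthful mechanism for unknown single-minded bidders with approximation ratio $(\frac12+\varepsilon)k+O(1/\varepsilon^2)$.

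\vspace{0.1in}\noindent
The mechanism uses exchanges that replace one bidder by many, as in \cite{CH,Ber}, and performs them in decreasing order of value, in the spirit of \cite{ST}. To preserve monotonicity we mark a small random fraction of the bidders in advance. Only marked bidders can be replaced, and they never win. A mark has no effect until its owner is selected. Hence, if many selected bidders could be profitably replaced, then a proportional share of them is marked, and replacing this share already pays for all of them.

\subsection*{Open Questions}

Both mechanisms are randomized, and we do not know whether a deterministic truthful mechanism can achieve $ck$ for some $c<1$ in polynomial time. For unknown bundles of varying sizes, a gap remains between our constant $\frac12$ and the lower bound $\frac14$. Finally, our results are asymptotic. The additive term in the first theorem is $2^{O(1/\varepsilon^2)}$, and it would be interesting to understand small values of $k$.

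\subsubsection*{Structure of the Paper}

Section \ref{sec-basics} contains the definitions. Section \ref{sec-bounded} treats known bundles with values in a bounded range, and Section \ref{sec-known} removes the restriction on the values. Section \ref{sec-unknown}, which can be read right after Section \ref{sec-basics}, treats unknown bundles.

\section{Single-Minded Bidders: The Basics}\label{sec-basics}

There are $n$ bidders. Bidder $i$ has a nonempty bundle $B_i$ of at most $k$ items and a value $v_i$, a nonnegative integer given in binary. He obtains $v_i$ if he receives all of $B_i$, and $0$ otherwise. His utility is this amount minus his payment. Values are always private. The bidders are \emph{known} if the bundles are public, and \emph{unknown} otherwise.

Two distinct bidders \emph{conflict} if their bundles intersect. Let $N(i)$ be the set of bidders who conflict with $i$, so $i\notin N(i)$. For a set $X$ of bidders, let $N(X)=\bigcup_{i\in X}N(i)$ and $N[X]=X\cup N(X)$. A \emph{packing} is a set of bidders with no conflicts. Every item belongs to at most one member of a packing, and therefore
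\begin{equation}\label{eq-claw}
|O\cap N(i)|\le k\qquad\text{for every packing $O$ and every bidder $i$.}
\end{equation}
For a vector $x$ we write $x(X)=\sum_{i\in X}x_i$, and for a number $y$ we write $y_+=\max\{y,0\}$. Let $OPT$ be the maximum of $v(O)$ over all packings $O$.

An \emph{allocation rule} maps the reports to a packing of \emph{winners}. Each winner receives exactly his reported bundle, and the other bidders receive nothing. A deterministic mechanism is \emph{truthful} if reporting the truth is a dominant strategy, and a \emph{universally truthful} mechanism is a distribution over truthful mechanisms. Its approximation ratio is $\alpha$ if its expected welfare is always at least $OPT/\alpha$.

\begin{definition}
An allocation rule is \emph{value monotone} if a winner still wins after raising his value. It is \emph{monotone} if a winner with report $(B_i,v_i)$ still wins with every report $(B_i',v_i')$ such that $B'_i\subseteq B_i$ and $v_i'\ge v_i$. In both cases the other reports are fixed.
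\end{definition}

The \emph{critical payment} of a winner is the smallest value with which he wins his reported bundle. Losers pay nothing. The next proposition is standard \cite{LOS,MN}. Its proof is in Appendix \ref{app-proof}.

\begin{proposition}\label{prop-monotone}
With critical payments, a monotone rule is truthful for unknown bidders. A value monotone rule is truthful for known bidders, and also for unknown bidders if all true and reported bundles have exactly $k$ items. The payments can be computed with polynomially many runs of the rule.
\end{proposition}

\section{An Allocation Rule for Values in a Bounded Range}\label{sec-bounded}

This section builds the rule that Section \ref{sec-known} applies inside each window. Fix $\delta>0$ such that $1/\delta\ge1000$ is an integer, and set
\[
\Lambda=\delta^{-3},\quad R=(1+\delta)^\Lambda,\quad q=\delta^4,\quad H=48\delta^{-3},\quad
\Gamma=\frac{(1+\delta)^H}{q},\quad L=\left\lceil\frac{\Gamma\cdot2^{1/\delta}}{\delta}\right\rceil .
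\]
Both $R$ and $L$ are $2^{O(1/\delta^2)}$, and $L\ge 2^{1/\delta}\ge\delta^{-14}=1/(\delta^2q^3)$. We are given a rational number $b>0$ and a set $V$ of bidders whose values lie in $[b,Rb)$. Throughout the section, neighborhoods are taken inside $V$.

\subsection{The Rule}

We need a relaxation and a potential function. The relaxation is that of \cite{HMWZC}, stated with open neighborhoods.

\begin{definition}\label{def-feasible}
A vector $\mu\in[0,1/L]^V$ is \emph{feasible} if for every $u\in V$ there is a random packing $Q_u\subseteq N(u)$ with $|Q_u|\le L$ such that $\Pr[j\in Q_u]=L\mu_j$ for every $j\in N(u)$.
\end{definition}

Since $L\mu(N(u))=\E|Q_u|\le L$, a feasible vector satisfies $\mu(N(u))\le1$ for all $u$. The potential is that of \cite{HM}, without its diagonal and penalty terms. For positive weights $p$ and a vector $z\ge0$, it is
\[
\Phi(z)=\sum_{a\in V}p_az_a\big(2-z(N(a))\big).
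\]

\begin{lemma}[Rounding]\label{lem-round}
Let $\mu$ be feasible and let $0\le z^0\le\mu/q$. Given the conflicts, $p$ and $z^0$, a deterministic polynomial-time procedure finds a packing $S$ in the support of $z^0$ with $p(S)\ge4(1-105\delta)\Phi(z^0)$.
\end{lemma}

The lemma is proved in Subsection \ref{subsec-round}. The rule consists of the following steps.

\begin{enumerate}
\item Every bidder $i$ independently draws an offset $h_i$. It equals each of $0,\dots,\Lambda-1$ with probability $q$, and equals $\infty$ with the remaining probability $1-\delta$. His \emph{cap} is $c_i=b(1+\delta)^{h_i}$.
\item\label{step-nominal} Let $w_i$ be the largest number of the form $b(1+\delta)^h$, $h\in\mathbb Z$, that is at most $v_i$. The \emph{nominal value} of $i$ is $p_i=\min\{w_i,c_i\}$. Let $C=\{i\in V\mid c_i\le w_i\}$.
\item\label{step-lp} Compute a feasible $\mu$ that maximizes $p\cdot\mu$, by a fixed deterministic algorithm that sees only the conflicts and $p$.
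\item\label{step-move} Among the vectors $0\le z\le\mu/q$ that vanish outside $C$, compute a vector $z^0$ that maximizes
\[
\Psi(z)=p\cdot z-\frac1q\sum_{a\in V}p_a\mu_a\big(z(N(a))-1\big)_+ ,
\]
by a fixed deterministic algorithm that sees only the conflicts, $p$, $\mu$ and $C$.
\item Apply Lemma \ref{lem-round} to $z^0$. Output the resulting packing $S$ and the vector $p$.
\end{enumerate}

\begin{theorem}\label{thm-bounded}
For fixed $\delta$ the rule runs in polynomial time, and $b\le p_i\le v_i$ for all $i$. In addition:
\begin{enumerate}
\item\label{part-approx} For every packing $O\subseteq V$, \ $\E[p(S)]\ge 4(1-108\delta)\,v(O)/\max\{k,L\}$.
\item\label{part-frozen} Fix the offsets. If a bidder in $S$ raises his value within $[b,Rb)$, then neither $S$ nor $p$ changes.
\end{enumerate}
\end{theorem}

Before the proof, we explain why restricting the winners to $C$ loses so little. The vector $\mu$ has potential at least $p\cdot\mu$, which is roughly $v(O)/k$ or more. Suppose that we delete each coordinate independently and scale up the survivors to preserve expectations. Since $\Phi$ is multilinear, its expectation does not change. Step \ref{step-lp} does not see $C$, and this makes the restriction to $C$ a deletion of exactly this kind. We cannot use the correct scaling factors, because they depend on the untruncated values. Instead, Step \ref{step-move} maximizes a concave lower bound on $\Phi$, which is almost as good.

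\subsection{Proof of Theorem \ref{thm-bounded}}

The bounds on $p_i$ are immediate from Step \ref{step-nominal}. We treat the running time, the approximation guarantee and monotonicity in turn.

\subsubsection{The Running Time}

Step \ref{step-lp} is a linear program of size $n^{O(L)}$, whose variables are $\mu$ and the probabilities $\Pr[Q_u=Q]$. Step \ref{step-move} is a linear program with one auxiliary variable for each positive part. The last step is polynomial by Lemma \ref{lem-round}.

\subsubsection{The Approximation Ratio}

Let $K=\max\{k,L\}$. The vector that equals $1/K$ on $O$ and $0$ elsewhere is feasible. Indeed, by (\ref{eq-claw}) we can place the members of $O\cap N(u)$ in distinct positions out of $K$, choose $L$ positions uniformly at random, and let $Q_u$ consist of their occupants. Hence $p\cdot\mu\ge p(O)/K$. With probability $1-\delta$ the cap of $i$ is infinite, and then $p_i=w_i\ge(1-\delta)v_i$. Thus
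\begin{equation}\label{eq-lp}
\E[p\cdot\mu]\ge(1-\delta)^2\,v(O)/K.
\end{equation}

\begin{lemma}\label{lem-hide}
$\E[\Phi(z^0)\mid p]\ge(1-\delta)\,p\cdot\mu$.
\end{lemma}
\begin{proof}
Condition on $p$, which determines $\mu$. Both $p_i$ and the event $i\in C$ depend only on $c_i$, so the events $i\in C$ remain independent. Let $\pi_i=\Pr[i\in C\mid p]$. If $p_i<w_i$ then $\pi_i=1$. If $p_i=w_i$ then $\pi_i=\Pr[c_i=w_i]/\Pr[c_i\ge w_i]\ge q$.

Let $z^*_i=\mu_i/\pi_i$ for $i\in C$ and $z^*_i=0$ otherwise. This vector is a candidate in Step \ref{step-move}. Its coordinates are independent, and $z^*_i$ has mean $\mu_i$ and variance at most $\mu_i^2/q\le\mu_i/(qL)$. For every $a$, the sum $z^*(N(a))$ therefore has mean $\mu(N(a))\le1$ and variance at most $1/(qL)$. So the expectation of $(z^*(N(a))-1)_+$ is at most $1/\sqrt{qL}$, and
\[
\E[\Psi(z^*)\mid p]\ge\Big(1-\frac1{q\sqrt{qL}}\Big)\,p\cdot\mu\ge(1-\delta)\,p\cdot\mu .
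\]
Finally, $\Phi(z)=p\cdot z-\sum_ap_az_a(z(N(a))-1)\ge\Psi(z)$ whenever $0\le z\le\mu/q$. Hence $\Phi(z^0)\ge\Psi(z^0)\ge\Psi(z^*)$.
\end{proof}

Lemma \ref{lem-round}, Lemma \ref{lem-hide} and (\ref{eq-lp}) give $\E[p(S)]\ge4(1-105\delta)(1-\delta)^3v(O)/K$, which implies Part \ref{part-approx}.

\subsubsection{Monotonicity}

Let $i\in S$. Since $S\subseteq C$, we have $c_i\le w_i$ and $p_i=c_i$. Both relations continue to hold when $v_i$ increases, so $p$ and $C$ do not change. The last three steps depend on the values only through $p$ and $C$. This proves Part \ref{part-frozen}.\qed

\subsection{Proof of Lemma \ref{lem-round}}\label{subsec-round}

As in \cite{HM,HMWZC}, we repeatedly accept a small packing whose neighborhood can be deleted at a low cost in potential. For a vector $z\ge0$ and a bidder $a$, define
\[
D_a=z(N(a)),\qquad W_a=\sum_{e\in N(a)}p_ez_e,\qquad d_a=\frac{p_aD_a+W_a}{2}.
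\]
The \emph{interaction} inside a set $X$ is
\[
I(X)=\sum_{a\in X}p_az_a\,z(N(a)\cap X)=\sum_{a\in X}\ \sum_{e\in N(a)\cap X}\frac{p_a+p_e}{2}z_az_e .
\]
We abbreviate $I=I(V)$. Then $\Phi(z)=2\,p\cdot z-I$, and
\begin{equation}\label{eq-I}
I=\sum_ap_az_aD_a=\sum_az_aW_a=\sum_az_ad_a .
\end{equation}
To \emph{delete} $X$ is to set $z$ to zero on $X$. This reduces $I$ by $2\sum_{a\in X}z_ad_a-I(X)\ge0$, so it reduces $\Phi$ by
\begin{equation}\label{eq-delete}
2\sum_{a\in X}z_a(p_a-d_a)+I(X)\ \le\ 2\sum_{a\in X}p_az_a .
\end{equation}
Let $\cost(J)$ be the reduction in $\Phi$ caused by deleting $N[J]$.

Call $z$ \emph{settled} if $d_a\le p_a$ for every $a$ in its support. In this case every such $a$ satisfies
\begin{equation}\label{eq-settled}
D_a\le2,\qquad W_a\le2p_a,\qquad D_aW_a\le p_a,
\end{equation}
where the last inequality holds because $p_aD_aW_a\le d_a^2\le p_a^2$. Call $z$ \emph{tight} if $I\ge(1-\delta)\,p\cdot z$.

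\begin{lemma}\label{lem-cheap}
Let $0\le z\le\Gamma\mu$ be nonzero, settled and tight. Then its support contains a nonempty packing $J$ with $|J|\le L$ and $\cost(J)\le(\frac14+26\delta)\,p(J)$.
\end{lemma}
\begin{proof}
In this proof all bidders and neighborhoods are restricted to the support of $z$. Let $\ell=L/\Gamma\ge2^{1/\delta}/\delta$, and note that $\ell z_j\le L\mu_j$. For each bidder $u$, consider the following experiment.
\begin{itemize}
\item Draw a packing $Q\subseteq N(u)$ with $|Q|\le L$ and $\Pr[j\in Q]=\ell z_j$ for all $j\in N(u)$. It is obtained from $Q_u$ of Definition \ref{def-feasible} by keeping each $j$ with probability $\ell z_j/(L\mu_j)$.
\item Independently draw $s$ uniformly from $\{1,\dots,1/\delta\}$, and let $r=2^{-s}$.
\item Put each member of $Q$ in $J$ independently with probability $r$.
\end{itemize}
For a quantity $f$ that depends on $u$ and on the experiment, let $\avg f=\frac1\ell\sum_uz_u\,\E[f/r]$. For every function $g$ we have
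\begin{equation}\label{eq-additive}
\Big\langle\sum_{j\in J}g(u,j)\Big\rangle=\sum_jz_j\sum_{u\in N(j)}z_u\,g(u,j).
\end{equation}
In particular, $\avg{p(J)}=I$, which is positive since $z$ is nonzero and tight. The empty packing has cost $0$ and weight $0$, so it suffices to prove that $\avg{\cost(J)}\le(\frac14+26\delta)I$.

Let $X=N(J)\setminus N(u)$. Delete $X$ first and then the rest of $N[J]$, which is contained in $N(u)$. By (\ref{eq-delete}),
\begin{equation}\label{eq-three}
\cost(J)\le2W_u+2\sum_{a\in X}z_a(p_a-d_a)+I(X).
\end{equation}
We bound the three terms separately.

\paragraph{The first term.} Since $1/r\le2^{1/\delta}\le\delta\ell$, (\ref{eq-I}) gives $\avg{2W_u}\le2\delta I$.

\paragraph{The second term.} The numbers $p_a-d_a$ are nonnegative, and $X\subseteq\bigcup_{j\in J}N(j)$. Hence
\begin{align*}
\Big\langle2\sum_{a\in X}z_a(p_a-d_a)\Big\rangle
&\le2\sum_jz_jD_j\sum_{a\in N(j)}z_a(p_a-d_a)&&\text{(by (\ref{eq-additive}))}\\
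&\le4\sum_az_aD_a(p_a-d_a)&&(D_j\le2)\\
&\le8\,(p\cdot z-I)&&\text{($D_a\le2$ and (\ref{eq-I}))}\\
&\le16\delta I&&\text{($z$ is tight).}
\end{align*}

\paragraph{The third term.} Fix $u$, $Q$ and $r$. Let $m_a=|Q\cap N(a)|$, $m_{ae}=|Q\cap N(a)\cap N(e)|$ and $\varphi_a=\min\{1,rm_a\}$. If $a,e\in N(J)$, then either $J$ meets $N(a)\cap N(e)$, or $J$ meets both of the disjoint sets $N(a)\setminus N(e)$ and $N(e)\setminus N(a)$. Therefore
\[
\Pr[a,e\in N(J)\mid Q,r]\le rm_{ae}+\varphi_a\varphi_e\le rm_{ae}+\tfrac12(\varphi_a^2+\varphi_e^2).
\]
Multiply by $\frac{p_a+p_e}2z_az_e$ and sum over the ordered conflicting pairs $a,e\notin N(u)$. Using $d_a\le p_a$, we get
\begin{equation}\label{eq-split}
\frac1r\,\E[I(X)\mid Q,r]\le\sum_{j\in Q}I\big(N(j)\setminus N(u)\big)+\sum_ap_az_a\frac{\varphi_a^2}{r}.
\end{equation}

Consider the second sum in (\ref{eq-split}). If $m_a=0$ then $\varphi_a=0$, and otherwise $\varphi_a^2/r=m_a\min\{rm_a,1/(rm_a)\}$. As $s$ varies, these minima form two geometric sequences with ratio $\frac12$ and terms at most $1$, so they add up to at most $4$. The average of the second sum over $s$ is thus at most
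\[
4\delta\sum_ap_az_am_a=4\delta\sum_{j\in Q}W_j\le8\delta\,p(Q).
\]
Since $\E[p(Q)]=\ell W_u$, this sum contributes at most $8\delta I$ to $\avg{I(X)}$.

The first sum contributes $\sum_jz_j\sum_{u\in N(j)}z_u\,I(N(j)\setminus N(u))$. Fix $j$, and for $a\in N(j)$ let $y_a=z(N(j)\cap N(a))$. Then $I(N(j)\setminus N(u))\le\sum_{a\in N(j)\setminus N(u)}p_az_ay_a$. For a given $a$, the bidders $u\in N(j)$ with $a\notin N(u)$ have total mass $D_j-y_a$. Hence, by (\ref{eq-settled}),
\[
\sum_{u\in N(j)}z_u\,I\big(N(j)\setminus N(u)\big)\le\sum_{a\in N(j)}p_az_a\,y_a(D_j-y_a)\le\frac{W_jD_j^2}{4}\le\frac{p_jD_j}{4}.
\]
By (\ref{eq-I}), the contribution of the first sum is at most $I/4$.

Altogether, (\ref{eq-three}) gives $\avg{\cost(J)}\le(2\delta+16\delta+8\delta+\frac14)I$, as required.
\end{proof}

\paragraph{The procedure.} Let $\Phi_0=\Phi(z^0)$. If $\Phi_0\le0$, output the empty packing. Otherwise start with $z=z^0$ and $S=\emptyset$. As long as $\Phi(z)>\delta\Phi_0$, perform the first applicable operation:
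\begin{enumerate}
\item[(a)] If some $a$ in the support of $z$ has $d_a>p_a$, delete $a$.
\item[(b)] If $z$ is not tight and this operation has been performed fewer than $H$ times, replace $z$ by $(1+\delta)z$.
\item[(c)] Among the nonempty packings $J$ of size at most $L$ in the support of $z$, choose one that minimizes $\cost(J)/p(J)$. Add it to $S$ and delete $N[J]$.
\end{enumerate}
Ties are broken by the indices of the bidders. Operations (a) and (c) shrink the support, so there are at most $n+H$ iterations, each of which takes polynomial time. The output is a packing in the support of $z^0$, and $z\le(1+\delta)^Hz^0\le\Gamma\mu$ holds throughout.

By (\ref{eq-delete}), operation (a) increases $\Phi$. Operation (b) increases $\Phi$ by
\[
2\delta\,p\cdot z-(2\delta+\delta^2)I\ \ge\ \delta^2\,p\cdot z\ \ge\ \delta^2\Phi(z)/2\ \ge\ \delta^3\Phi_0/2,
\]
where the first inequality uses $I<(1-\delta)\,p\cdot z$. Suppose that (b) is performed $H'$ times. The final potential is at most $\delta\Phi_0$, so the total cost of the operations (c) is at least $(1-\delta+H'\delta^3/2)\Phi_0$.

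\paragraph{Case I: $H'<H$.} Then $z$ is settled and tight whenever (c) is performed. By Lemma \ref{lem-cheap},
\[
p(S)\ge\frac{(1-\delta)\Phi_0}{\frac14+26\delta}\ge4(1-105\delta)\Phi_0 .
\]

\paragraph{Case II: $H'=H$.} Then the total cost is at least $24\Phi_0$. Whenever (c) is performed, $z$ is settled and $z_j\le\Gamma/L\le1$ for all $j$. By (\ref{eq-delete}) and (\ref{eq-settled}), every $j$ in the support has $\cost(\{j\})\le2(W_j+p_jz_j)\le6p_j$. Hence every chosen $J$ has $\cost(J)\le6p(J)$, and $p(S)\ge4\Phi_0$.\qed

\section{An Optimal Mechanism for Known Single-Minded Bidders}\label{sec-known}

We now allow arbitrary values. Section \ref{sec-bounded} is used only through Theorem \ref{thm-bounded}.

\begin{theorem}\label{thm-known}
For every fixed $0<\varepsilon<1$ there is a polynomial-time universally truthful mechanism for known single-minded bidders with bundles of size at most $k$, whose approximation ratio is $(\frac14+\varepsilon)k+2^{O(1/\varepsilon^2)}$. The same holds for unknown single-minded bidders with bundles of size exactly $k$.
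\end{theorem}

The only property of bundles that the approximation analysis uses is (\ref{eq-claw}). The first statement therefore holds for every public conflict graph with no induced $K_{1,k+1}$.

\subsection{The Mechanism}

Let $1/\delta=\max\{1000,\lceil34/\varepsilon\rceil\}$. Draw the offsets $h_i$ of Section \ref{sec-bounded} once for all bidders, and independently draw $\sigma$ uniformly from $\{0,\dots,\Lambda-1\}$. For $t\in\mathbb Z$ let $b_t=(1+\delta)^{\sigma+t\Lambda}$. \emph{Window $t$} consists of the bidders with values in $[b_t,b_{t+1})=[b_t,Rb_t)$. Bidders with value $0$ lose.

Start with an empty set $F$ of \emph{blockers}, and process the nonempty windows from the highest to the lowest. For window $t$:
\begin{enumerate}
\item Let $U_t$ be the set of bidders in the window who conflict with no member of $F$.
\item Scan $U_t$ by increasing index, adding to $M_t$ every bidder who conflicts with no bidder already in $M_t$.
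\item Run the rule of Section \ref{sec-bounded} on $V_t=U_t\setminus M_t$ with $b=b_t$, obtaining a packing $S_t$ and nominal values $p$.
\item\label{step-choose} If $b_t|M_t|\ge p(S_t)$, the winners of the window are $M_t$. Otherwise they are $S_t\cup(M_t\setminus N(S_t))$.
\item Add $M_t\cup S_t$ to $F$.
\end{enumerate}
For an empty window all these sets are empty. Winners are charged their critical payments.

\subsection{Proof of Theorem \ref{thm-known}}

\paragraph{Feasibility and Running Time.} The winners of window $t$ form a packing inside $M_t\cup S_t\subseteq U_t$. They do not conflict with the winners of higher windows, who are already in $F$. There are at most $n$ nonempty windows, and their endpoints have polynomially many bits. The running time is polynomial by Theorem \ref{thm-bounded} and Proposition \ref{prop-monotone}.

\paragraph{The Approximation Guarantee.} Let $A_t=\max\{b_t|M_t|,p(S_t)\}$ and $A=\sum_tA_t$. By Step \ref{step-choose}, the welfare is at least $A$. Nominal values in window $t$ are at least $b_t$, so $b_t|M_t\cup S_t|\le2A_t$.

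Fix an optimal packing $O$ whose members have positive values. Let $O'$ consist of those $o\in O$ with $v_o\le\delta b_{t+1}$, where $t$ is the window of $o$. The integer $\lfloor\log_{1+\delta}(v_o/b_t)\rfloor$ is uniform in $\{0,\dots,\Lambda-1\}$. Since $(1+\delta)^{1/\delta^2}\ge1/\delta$, we have $o\in O'$ unless this integer takes one of its $1/\delta^2=\delta\Lambda$ largest values. Hence $\E[v(O')]\ge(1-\delta)OPT$. We divide $O'$ into three parts.
\begin{itemize}
\item \emph{Bidders in no $U_t$.} Each of them conflicts with a member of $M_t\cup S_t$ for some higher window $t$, and has value at most $\delta b_t$. By (\ref{eq-claw}), their total value is at most $\sum_tk|M_t\cup S_t|\,\delta b_t\le2\delta kA$.
\item \emph{Bidders in some $M_t$.} Their total value is at most $\sum_tRb_t|M_t|\le RA$.
\item \emph{Bidders in some $V_t$.} Condition on $\sigma$ and on the offsets of the bidders in windows above $t$. This fixes $V_t$, and the offsets of its members keep their original joint distribution. Apply Theorem \ref{thm-bounded} to $O\cap V_t$ and sum over $t$. The expected total value of this part is at most $\frac{k+L}{4(1-108\delta)}\E[A]$.
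\end{itemize}
Adding the three bounds and using $\delta\le1/1000$,
\[
OPT\le\frac1{1-\delta}\Big(\frac{k+L}{4(1-108\delta)}+2\delta k+R\Big)\E[A]
\le\Big(\big(\tfrac14+34\delta\big)k+L+2R\Big)\E[A].
\]

\paragraph{Truthfulness.} Fix $\sigma$ and all offsets. By Proposition \ref{prop-monotone}, it suffices to show that the rule is value monotone. Let $i$ be a winner in window $t$ who raises his value.

Suppose first that he stays in window $t$. Then $U_t$, $M_t$ and $V_t$ do not change. Neither do $S_t$ and $p$: if $i\in M_t$ then his value is not used in computing them, and if $i\in S_t$ then Part \ref{part-frozen} of Theorem \ref{thm-bounded} applies. The winners of the window are thus the same.

Now suppose that he moves to a window $t'>t$. Let $U_{t'}$, $M_{t'}$, $V_{t'}$ and $S_{t'}$ refer to the original run. The windows above $t'$ are unaffected. Since $i\in U_t$, he conflicts with no blocker from these windows and with no member of $M_{t'}\cup S_{t'}$. In the new run, the first step therefore produces $U_{t'}\cup\{i\}$. By induction along the scan, the second step produces $M_{t'}\cup\{i\}$. The third step is then run on the same set $V_{t'}$ as before, and returns the same packing $S_{t'}$. Since $i\notin N(S_{t'})$, he wins in both branches of Step \ref{step-choose}.\qed

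\section{Beating the Greedy Mechanism for Unknown Single-Minded Bidders}\label{sec-unknown}

In this section both the values and the bundles are private.

\begin{theorem}\label{thm-unknown}
For every $0<\varepsilon<1$ there is a universally truthful mechanism for unknown single-minded bidders with bundles of size at most $k$, whose approximation ratio is $(\frac12+\varepsilon)k+O(1/\varepsilon^2)$. Its running time is $n^{O(1/\varepsilon^2)}$ times a polynomial in the input length.
\end{theorem}

\subsection{The Mechanism}

Let $\eta=1/\lceil2/\varepsilon\rceil$ and $\tau=2/\eta^2$. \emph{Mark} each bidder independently with probability $\eta$. The mechanism grows a set $X$ of \emph{selected} bidders, which is initially empty. Two kinds of moves are available:
\begin{itemize}
\item A \emph{single move} selects one unselected bidder who conflicts with no member of $X$.
\item A \emph{star move} has a \emph{center} $a$, who is a marked member of $X$. It selects a packing $J$ of exactly $\tau$ unselected bidders such that every $j\in J$ has $v_j\ge v_a/2$ and conflicts with no member of $X\setminus\{a\}$. The members of $J$ need not conflict with $a$. The center stays in $X$ and may be used again.
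\end{itemize}
The \emph{priority} of a move is the smallest value of a bidder that it selects. While some move is available, execute one of highest priority. Ties are broken by a fixed order on the moves that depends only on the indices of the bidders involved. The winners are the unmarked members of the final set $X$, and they are charged their critical payments.

\subsection{Proof of Theorem \ref{thm-unknown}}

\paragraph{Feasibility and Running Time.} If two selected bidders conflict, then one of them was the center of the move that selected the other, and so he is marked. The winners thus form a packing. At most $n$ moves are executed, and each is found among $O(n^{\tau+1})$ candidates.

\paragraph{The Approximation Guarantee.} From now on $X$ denotes the final set. The mark of a bidder has no effect before he is selected, so it is independent of the event that he is selected. The expected welfare is therefore $(1-\eta)\E[v(X)]$.

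Let the \emph{$a$-run} be the run in which $a$ is marked and all other marks are as drawn. Call $a$ \emph{replaceable} if he is the center of some move executed in the $a$-run, and let $Y$ be the set of replaceable bidders. The event $a\in Y$ is independent of the mark of $a$. The marked members of $Y$ are exactly the centers of the star moves executed in the actual run. A star move with center $a$ adds at least $\tau v_a/2$ to $v(X)$. Hence $\eta\,\E[v(Y)]\le\frac2\tau\E[v(X)]$, that is,
\begin{equation}\label{eq-Y}
\E[v(Y)]\le\eta\,\E[v(X)].
\end{equation}

Fix the marks and an optimal packing $O$. Every $o\in O\setminus X$ conflicts with a member of $X$, since otherwise a single move would still be available. Consider the first move that selects a bidder in $N(o)$, and let $a(o)$ be such a bidder from that move. Just before it, the single move that selects $o$ was available. Therefore \emph{every} bidder selected in that move has value at least $v_o$. Let $\beta(o)$ be the largest value of a bidder in $(N(o)\cap X)\setminus\{a(o)\}$, or $0$ if there is none. Define the \emph{excess} of $o$ by
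\[
x(o)=\big(v_o-\max\{\beta(o),v_{a(o)}/2\}\big)_+\ \le\ v_{a(o)}/2 .
\]
We have
\begin{equation}\label{eq-charge}
2v_o\le v_{a(o)}+\beta(o)+2x(o)\le v(N(o)\cap X)+2x(o).
\end{equation}
If $\beta(o)\ge v_{a(o)}/2$, the first inequality follows from $v_o\le v_{a(o)}$ and $v_o\le\beta(o)+x(o)$. Otherwise it follows from $v_o\le v_{a(o)}/2+x(o)$.

For $a\in X$ let $O_a=\{o\in O\setminus X\mid a(o)=a\}$. By (\ref{eq-claw}) we always have $2\sum_{o\in O_a}x(o)\le kv_a$. For bidders who are not replaceable there is a bound that does not depend on $k$.

\begin{lemma}\label{lem-excess}
If $a\in X\setminus Y$, then $2\sum_{o\in O_a}x(o)\le(\tau-1)v_a$.
\end{lemma}
\begin{proof}
The $a$-run executes no move with center $a$, so it executes the same moves as the actual run. We may therefore argue about the $a$-run. We claim that for every $\theta\in[v_a/2,v_a]$, fewer than $\tau$ bidders $o\in O_a$ satisfy $\beta(o)<\theta\le v_o$.

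Suppose that $J$ is a set of $\tau$ such bidders. Consider the first moment after the selection of $a$ at which the run either stops or is about to execute a move of priority less than $\theta$. Bidders selected in moves before that of $a$ conflict with no member of $J$. Bidders selected together with $a$, or after him and up to this moment, have value at least $\theta$. Since $\beta(o)<\theta$ for all $o\in J$, none of them except $a$ conflicts with a member of $J$. So at this moment the star move with center $a$ that selects $J$ is available, and its priority is at least $\theta$. This is a contradiction, and the claim follows. Therefore
\[
\sum_{o\in O_a}x(o)=\int_{v_a/2}^{v_a}\big|\{o\in O_a\mid\beta(o)<\theta\le v_o\}\big|\,d\theta\le(\tau-1)\frac{v_a}2 .\qedhere
\]
\end{proof}

By (\ref{eq-claw}), $\sum_{o\in O}v(N(o)\cap X)\le k\,v(X)$. Sum (\ref{eq-charge}) over $O\setminus X$, apply the two bounds on the excess, and add $2v(O\cap X)\le2v(X)$. This gives
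\[
2\,OPT\le(k+\tau+1)\,v(X)+k\,v(Y).
\]
Take expectations and use (\ref{eq-Y}). Since $\eta\le\varepsilon/2\le\frac12$, the approximation ratio is at most
\[
\frac{(1+\eta)k+\tau+1}{2(1-\eta)}\le\Big(\frac12+2\eta\Big)k+\tau+1\le\Big(\frac12+\varepsilon\Big)k+O(1/\varepsilon^2).
\]

\paragraph{Truthfulness.} Fix the marks. Let a winner $i$ change his report from $(B_i,v_i)$ to $(B_i',v_i')$, where $B'_i\subseteq B_i$ and $v_i'\ge v_i$. Suppose that the old and new runs have executed the same moves so far, and have not selected $i$. A move that does not select $i$ has the same availability and priority in both runs. A move that selects $i$ and is available in the old run is also available in the new run, with at least the same priority. Hence the next move of the new run either selects $i$ or equals the next move of the old run.

The old run eventually selects $i$, so by induction the new run does too. Bidder $i$ is unmarked, and therefore he wins. The rule is monotone, and Proposition \ref{prop-monotone} completes the proof.\qed

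\appendix
\section{Proof of Proposition \ref{prop-monotone}}\label{app-proof}

Fix the reports of all bidders other than $i$. Let $\theta(B)$ be the smallest value with which $i$ wins when his reported bundle is $B$, or $\infty$ if there is none. By value monotonicity, a report $(B,v)$ wins exactly when $v\ge\theta(B)$. The payment of a winner can thus be found by binary search below his reported value, and the truthful report yields utility $(v_i-\theta(B_i))_+$.

A losing report, or a report of a bundle that does not contain $B_i$, yields utility at most $0$. A winning report of a bundle $B\supseteq B_i$ yields $v_i-\theta(B)$. If the bidders are known, or if all bundles have exactly $k$ items, then $B=B_i$. If the rule is monotone, then $\theta(B)\ge\theta(B_i)$. In no case does $i$ gain by misreporting.\qed

\end{document}
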